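\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eLL}{e_{\mathrm{LL}}}
\newcommand{\emf}{e_{\mathrm{mf}}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}

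\title[Dimensional reduction for anyons at all couplings]{Dimensional reduction for anyons at all couplings: from the quintic mean-field energy to the Lieb--Liniger gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the one-dimensional behavior of $N$ abelian anyons in a wave-guide of width $\sqrt\varepsilon$, starting from the many-body Hamiltonian. The statistics parameter $\alpha\in(0,1]$ is arbitrary, and the fluxes are point-like or smeared on a scale smaller than the width. At fixed $N$ we prove norm-resolvent convergence to the Lieb--Liniger model, with coupling constant $\sqrt{8\pi}\,\alpha/\sqrt\varepsilon$ for ideal anyons. This confirms a conjecture made by Sen in 1994. For $N\to\infty$ we prove that one explicit density functional gives the ground state energy and density whenever $\varepsilon(1+\alpha N)\to0$. The Tonks--Girardeau limit of Rougerie and Yang and the quintic mean-field energy of Yang are its two extreme cases. This answers Yang's question about the critical regime between them.
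\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Abelian anyons \cite{LeiMyr} can be described as two-dimensional bosons, each carrying a magnetic flux $2\pi\alpha$. When they are squeezed into a wave-guide of width $\sqrt\varepsilon$, one would like to know what is left of the statistics parameter $\alpha$. Three answers have been given.

Sen \cite{Sen} conjectured that the system becomes a 1D Bose gas with a repulsive $\delta$ interaction. This is the Lieb--Liniger model \cite{LieLin}, which is also the model of 1D intermediate statistics found in \cite{LeiMyr}. Rougerie and Yang \cite{RouYan-a,RouYan-b} proved that, at fixed $\alpha$ and fixed particle number $N$, the limit $\varepsilon\to0$ is the impenetrable Tonks--Girardeau (TG) gas, whatever the value of $\alpha$. Yang \cite{Yang} started instead from the Chern--Simons--Schr\"odinger (CSS) functional, which describes the mean-field limit $N\to\infty$, $\alpha N\to\beta$, and obtained the quintic energy
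\begin{equation}\label{quintic}
\int_\R\Big(|\varphi'|^2+x^2|\varphi|^2+\frac{\pi^2\beta^2}{3}|\varphi|^6\Big)\dd x .
\end{equation}
The two rigorous limits are different, and \cite{Yang} asks whether a critical regime lies between them.

We answer this question by letting all the parameters of the many-body problem vary together. The three answers turn out to be parts of one phase diagram, in which the Lieb--Liniger gas is the critical regime. For 3D bosons with a repulsive potential, the corresponding theorems are due to Lieb, Seiringer and Yngvason \cite{LSY} and to Seiringer and Yin \cite{SeiYin}. Anyons have no pair potential. Their interaction is magnetic and long-ranged, it contains three-body terms, and parts of it cannot be dropped in a lower bound.

In a fixed 2D trap, the CSS energy was derived for smeared fluxes in \cite{LunRou,Girardot,Visconti}. For exponentially small or point-like fluxes, Ataei, Lundholm and Girardot \cite{AtaLunGir} found an additional quartic term in an energy upper bound. Lee and Triay \cite{LeeTri} derived the corresponding dynamics for exponentially small fluxes. These works do not treat traps that degenerate with $N$, and our proofs do not pass through the 2D mean-field theory.

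\subsection{Model}

Write $\bx=(x,y)$ and $\bx^\perp=(-y,x)$. For $\alpha\in(0,1]$, $\varepsilon>0$ and $0\le R<\sqrt\varepsilon$, consider on $L^2_{\rm sym}(\R^{2N})$ the Hamiltonian
\begin{equation}\label{H2D}
H^{\rm 2D}=\sum_{j=1}^N\Big[\Big(-\im\nabla_j+\alpha\sum_{k\ne j}\bA^R(\bx_j-\bx_k)\Big)^2+x_j^2+\frac{y_j^2}{\varepsilon^2}\Big],
\qquad \bA^R(\bz)=\frac{\bz^\perp}{\max(|\bz|,R)^2}.
\end{equation}
We take the Friedrichs extension from smooth functions with compact support away from the diagonals $\bx_j=\bx_k$. The case $R=0$ describes \emph{ideal} anyons. The case $R>0$ describes \emph{extended} anyons, whose flux is spread over a disc of radius $R$. The resolvent is compact (see \cite[Section 2]{RouYan-b} for $R=0$). The transverse oscillator has ground state energy $1/\varepsilon$ and ground state
\[
u_\varepsilon(y)=(\pi\varepsilon)^{-1/4}e^{-y^2/(2\varepsilon)}.
\]
The effective 1D coupling constant will be
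\begin{equation}\label{def-g}
g=\sqrt{\frac{8\pi}{\varepsilon}}\;\alpha\tanh(\alpha\Lambda),\qquad \Lambda=\log\frac{\sqrt\varepsilon}{R},
\end{equation}
with $\Lambda=\infty$ and $g=\sqrt{8\pi}\,\alpha/\sqrt\varepsilon$ for ideal anyons.

For $c\in[0,\infty]$, the Lieb--Liniger form on symmetric functions of $n$ real variables is
\begin{equation}\label{LLform}
\cT_c(\phi)=\int|\nabla\phi|^2+c\sum_{j<k}\int\delta(x_j-x_k)|\phi|^2 .
\end{equation}
When $c=\infty$ the second term is replaced by the condition that $\phi$ vanish on the hyperplanes $x_j=x_k$; this is the TG gas. We denote by $H^{\rm LL}_c$ the operator on $L^2_{\rm sym}(\R^N)$ with form $\cT_c(\phi)+\sum_j\|x_j\phi\|^2$.

We use the following facts from \cite{LieLin} and \cite[Section 1]{LSY}. In the thermodynamic limit at density $\rho$, the ground state energy of \eqref{LLform} per unit length tends to $\rho^3\eLL(c/\rho)$, for both Dirichlet and Neumann boundary conditions. This limit is convex in $\rho$, and
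\[
\eLL(t)\sim t/2\quad(t\to0),\qquad \eLL(t)\to\eLL(\infty)=\pi^2/3\quad(t\to\infty).
\]
Our effective model for many anyons is the density functional
\begin{equation}\label{E1D}
\mathcal E^{\rm 1D}(\rho)=\int_\R\Big(|\partial_x\sqrt\rho|^2+x^2\rho+W(\rho)\Big)\dd x,\qquad
W(\rho)=\rho^3\Big[\alpha^2\frac{\pi^2}{3}+(1-\alpha^2)\,\eLL\Big(\frac g\rho\Big)\Big].
\end{equation}
For $g=0$ and $\rho=N\varphi^2$ it equals $N$ times \eqref{quintic}, with $\beta=\alpha N$. For $g=\infty$ it is independent of $\alpha$, and $W$ is the energy density of the TG gas.

\subsection{Results}

\begin{definition}[Ground state energies]
Let $E^{\rm 2D}$ be the lowest eigenvalue of $H^{\rm 2D}$. Let $E^{\rm 1D}$ be the minimum of $\mathcal E^{\rm 1D}(\rho)$ over $\rho\ge0$ with $\int\rho=N$, where $g$ is given by \eqref{def-g}.
\end{definition}

\begin{theorem}[\textbf{Ground state energies}]\label{thm-energy}
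Let $N\to\infty$, and let $\alpha\in(0,1]$, $\varepsilon>0$ and $R\ge0$ depend on $N$ in any way such that
\begin{equation}\label{hyp}
\varepsilon\,(1+\alpha N)\to0\qquad\text{and}\qquad R/\sqrt\varepsilon\to0 .
\end{equation}
Then
\[
\frac{E^{\rm 2D}-N/\varepsilon}{E^{\rm 1D}}\to1 .
\]
For ideal anyons the same is true with $W(\rho)$ replaced by $\rho^3\eLL(g/\rho)$.
\end{theorem}

\begin{theorem}[\textbf{Ground state densities}]\label{thm-density}
In the setting of Theorem \ref{thm-energy}, let $\rho^{\rm 2D}$ be the one-body density, of mass $N$, of any ground state of $H^{\rm 2D}$. Let $\rho^{\rm 1D}$ be a minimizer for $E^{\rm 1D}$ and put $\bar L=(E^{\rm 1D}/N)^{1/2}$. For every bounded continuous $\chi:\R^2\to\R$,
\[
\frac1N\int_{\R^2}\chi\Big(\frac x{\bar L},\frac y{\sqrt\varepsilon}\Big)\Big(\rho^{\rm 2D}(x,y)-\rho^{\rm 1D}(x)u_\varepsilon(y)^2\Big)\dd x\dd y\to0 .
\]
\end{theorem}

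The first condition in \eqref{hyp} says that $E^{\rm 1D}/N$ is small compared with the transverse spectral gap $2/\varepsilon$. The second says that a flux is thinner than the guide. We make no diluteness assumption, so a segment of the guide of length $\sqrt\varepsilon$ may contain many particles. When $\alpha N$ is bounded, $\varepsilon$ may tend to zero at any speed. We thus obtain every way of combining the mean-field limit with the dimensional reduction.

\begin{cor}[\textbf{Exchange of limits}]\label{cor-exchange}
Let $N\to\infty$, $\alpha N\to\beta\in(0,\infty)$, $\varepsilon\to0$ and $R/\sqrt\varepsilon\to0$. Put $E=E^{\rm 2D}-N/\varepsilon$.
\begin{enumerate}
\item[(i)] If $gN\to\gamma\in[0,\infty)$, then
\[
\frac EN\to\min_{\|\varphi\|_2=1}\int_\R\Big(|\varphi'|^2+x^2|\varphi|^2+\frac\gamma2|\varphi|^4+\frac{\pi^2\beta^2}3|\varphi|^6\Big).
\]
\item[(ii)] If $gN\to\infty$ and $g/\sqrt N\to0$, then $E\sim\frac35N\,(3gN/4)^{2/3}$.
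\item[(iii)] If $g/\sqrt N\to c\in(0,\infty]$, then $E/N^2$ tends to the minimum of $\int(x^2\nu+\nu^3\eLL(c/\nu))$ over probability densities $\nu$. For $c=\infty$ this is the TG value $1$.
\end{enumerate}
\end{cor}

By \eqref{def-g}, these regimes correspond to the following widths.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
effective energy & ideal anyons & extended anyons, $\Lambda\ll N$\\ \hline
quintic, \eqref{quintic} & never & $\sqrt\varepsilon\gg\Lambda/N$\\
cubic--quintic & never & $\sqrt\varepsilon\asymp\Lambda/N$\\
Thomas--Fermi, (ii) & $\sqrt\varepsilon\gg N^{-3/2}$ & $\Lambda N^{-5/2}\ll\sqrt\varepsilon\ll\Lambda/N$\\
Lieb--Liniger & $\sqrt\varepsilon\asymp N^{-3/2}$ & $\sqrt\varepsilon\asymp\Lambda N^{-5/2}$\\
Tonks--Girardeau & $\sqrt\varepsilon\ll N^{-3/2}$ & $\sqrt\varepsilon\ll\Lambda N^{-5/2}$
\end{tabular}
\end{center}
In particular, \eqref{quintic} is a limit of the many-body problem for extended anyons but not for ideal ones.

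At fixed $N$ we obtain the whole spectrum and the dynamics. Define the isometry $\mathcal U$ by $(\mathcal U\phi)(\bx_1,\dots,\bx_N)=\phi(x_1,\dots,x_N)\prod_ju_\varepsilon(y_j)$.

\begin{theorem}[\textbf{Spectrum and dynamics}]\label{thm-fixed}
Fix $N$. Let $\varepsilon\to0$, $R/\sqrt\varepsilon\to0$ and $g\to c\in[0,\infty]$. Then
\[
\big\|(H^{\rm 2D}-N/\varepsilon)^{-1}-\mathcal U\,(H^{\rm LL}_c)^{-1}\,\mathcal U^*\big\|\to0 .
\]
Hence, for every $k$, the $k$-th eigenvalue of $H^{\rm 2D}-N/\varepsilon$ tends to that of $H^{\rm LL}_c$. Moreover, for all $\phi\in L^2_{\rm sym}(\R^N)$ and $T>0$,
\[
\sup_{|t|\le T}\big\|e^{-\im tH^{\rm 2D}}\mathcal U\phi-e^{-\im tN/\varepsilon}\,\mathcal Ue^{-\im tH^{\rm LL}_c}\phi\big\|\to0 .
\]
\end{theorem}

For $R=0$ and $\alpha\sim c\sqrt{\varepsilon/(8\pi)}$ this is Sen's conjecture, for a harmonic channel. For $R=0$ and fixed $\alpha$ it recovers the convergence of eigenvalues and of eigenfunctions in $L^2$ proved in \cite{RouYan-b}. We give no convergence rates, and we do not treat the dynamics for $N\to\infty$.

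Section \ref{sec-fixed} proves Theorem \ref{thm-fixed}, and Section \ref{sec-large} proves the other results. As in \cite{LSY}, we cut the guide into boxes. The main new estimate is Proposition \ref{prop-box}, a lower bound in a box that holds for arbitrarily large particle numbers. It extracts the two-body energy from small discs around the particles and the three-body energy from the complement of these discs, both with the sharp constant. It also takes over the role that superadditivity plays for bosons, which is to exclude overcrowded boxes.

\section{Dimensional reduction for a fixed number of particles}\label{sec-fixed}

Limits are taken along sequences of parameters whose index is omitted, and we always assume $\Lambda\ge1$. We put
\[
r=\sqrt\varepsilon,\qquad m=u_\varepsilon^2,\qquad \lambda(s)=\alpha\tanh\big(\alpha\log_+(s/R)\big),\qquad\lambda=\lambda(r),
\]
with $\lambda(s)=\alpha$ if $R=0$. Then $g=\sqrt{8\pi}\,\lambda/r$, and
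\begin{equation}\label{riccati}
s\lambda'(s)=\alpha^2-\lambda(s)^2\qquad(s>R).
\end{equation}
The concavity of $\tanh$ and the bound $\coth t\le1+1/t$ give, for $0<s\le r$,
\begin{equation}\label{lambda}
\alpha\tanh\alpha\le\lambda\le\alpha,\qquad \frac\lambda\Lambda\le\alpha^2\le\lambda\Big(\alpha+\frac1\Lambda\Big),\qquad
0\le\lambda-\lambda(s)\le\frac\lambda\Lambda\log\frac rs .
\end{equation}

\subsection{Change of gauge}

We smooth the singular phase $\arctan(y/x)$ used in \cite{RouYan-b,Yang}. Fix a smooth even $\theta:\R\to[0,1]$ that vanishes on $[-1,1]$ and equals $1$ outside $(-2,2)$. Set
\[
\Theta(x,y)=\theta(x/r)\arctan(y/x),\qquad \ba=\bA^R-\nabla\Theta .
\]
The function $\Theta$ is smooth and even. The new potential has finite range along the guide:
\begin{equation}\label{a-bounds}
\ba=\bA^R\ \text{ if }|x|\le r,\qquad \ba=0\ \text{ if }|x|\ge2r,\qquad|\ba|\le C/r\ \text{ if }|\bx|\ge r .
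\end{equation}
For a magnetic gradient $D$ and a smooth real function $\omega$, integration by parts gives
\begin{equation}\label{gsr}
\int|D(\omega\Phi)|^2=\int\omega^2|D\Phi|^2-\int\omega(\Delta\omega)|\Phi|^2 .
\end{equation}
Write $\Psi=\Phi\,\exp\big(-\im\alpha\sum_{j<k}\Theta(\bx_j-\bx_k)\big)\prod_ju_\varepsilon(y_j)$. Let $\dd\mu=m(y)\dd x\dd y$, and use the same letter for products of this measure. By \eqref{gsr},
\begin{gather*}
\langle\Psi,(H^{\rm 2D}-N/\varepsilon)\Psi\rangle=\cQ(\Phi):=\cT(\Phi)+\sum_j\int x_j^2|\Phi|^2\dd\mu,\\
\cT(\Phi)=\sum_j\int|D_j\Phi|^2\dd\mu,\qquad D_j=-\im\nabla_j+\alpha\sum_{k\ne j}\ba(\bx_j-\bx_k).
\end{gather*}
From now on $\|\cdot\|$ is the norm of $L^2(\mu)$. Let $P_j$ be the average over $y_j$ with weight $m$, and let $P=\prod_jP_j$. We will often use the diamagnetic inequality and the transverse spectral gap,
\begin{equation}\label{gap}
\big|\nabla_j|\Phi|\big|\le|D_j\Phi|,\qquad\|\Phi-P_j\Phi\|^2\le\tfrac12r^2\|\partial_{y_j}\Phi\|^2 .
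\end{equation}

\begin{definition}[Boxes]\label{def-box}
A \emph{box} consists of an open interval $I$, a continuous weight $w>0$ on $\bar I$, and a continuous real vector field $\ba_{\rm ext}$ on $\bar I\times\R$ that vanishes where $\dist(x,\partial I)\ge2r$. For $n$ particles in a box we define $\cT$ as above, with three changes: we integrate over $(I\times\R)^n$, we take $\dd\mu=w(x)m(y)\dd x\dd y$, and we add $\ba_{\rm ext}(\bx_j)$ to $D_j$. A function is \emph{admissible} if it is the restriction of a symmetric function in $C_c^\infty(\R^{2n})$ supported away from the diagonals.
\end{definition}

The whole guide is the case $I=\R$, $w=1$, $\ba_{\rm ext}=0$. By \eqref{a-bounds}, particles frozen outside $\bar I\times\R$ create a field $\ba_{\rm ext}$ of the allowed type.

\subsection{Energy upper bound}

We use the Jastrow factor of \cite{AtaLunGir}, with range $r$:
\[
f(\bz)=\exp\Big(-\int_{\min(|\bz|,r)}^r\lambda(s)\frac{\mathrm ds}s\Big),\qquad F=\prod_{j<k}f(\bx_j-\bx_k).
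\]
It satisfies
\begin{equation}\label{f-bounds}
0\le1-f^2\le2\lambda\log_+\frac r{|\bz|},\qquad\frac{|\nabla f|}f\le\frac\lambda{|\bz|}\mathbf 1_{|\bz|\le r}.
\end{equation}
Together with \eqref{a-bounds} and $m\le1/r$, this gives, uniformly in $\bx'$,
\begin{equation}\label{L1}
\int|\ba(\bx'-\bx)|\dd\mu(\bx)\le C,\qquad\int\frac{|\nabla f|}f(\bx'-\bx)\dd\mu(\bx)\le C\lambda .
\end{equation}

Let $v=|\nabla f|^2+\alpha^2|\ba|^2f^2$. For $R<s=|\bz|<r$, equation \eqref{riccati} shows that $sv=\partial_s(\lambda(s)f^2)$. Hence $\int_{|\bz|<r}v\le2\pi\lambda+C\alpha^2$. We have
\begin{equation}\label{mm}
(m*m)(y)=(\sqrt{2\pi}\,r)^{-1}e^{-y^2/(2r^2)} .
\end{equation}
Using \eqref{a-bounds} for $|\bz|\ge r$, and then \eqref{lambda}, we find
\begin{equation}\label{v-int}
\int v(x,y)(m*m)(y)\dd x\dd y\le\frac g2+\frac{C\alpha^2}r\le\frac g2\Big(1+C\alpha+\frac C\Lambda\Big).
\end{equation}

For symmetric $\phi\in C_c^\infty(\R^n)$, the function $\phi(x_1,\dots,x_n)F$ belongs to the form domain. If $R>0$, this is because $\ba$ is bounded and the diagonals have zero capacity. If $R=0$, then $\phi F/|\bx_j-\bx_k|\in L^2(\mu)$, so cutting off near the diagonals converges in the form norm.

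\begin{lemma}[Energy upper bound, fixed $n$]\label{lem-up-fixed}
Let $r\to0$, $\Lambda\to\infty$ and $g\to c\in[0,\infty]$. Let $\phi\in C_c^\infty(\R^n)$ be symmetric, and supported away from the hyperplanes $x_j=x_k$ if $c=\infty$. Then there are functions $\Phi$ in the form domain with
\[
|\Phi|\le|\phi|,\qquad\|\Phi-\phi\|\to0,\qquad\limsup\cT(\Phi)\le\cT_c(\phi).
\]
\end{lemma}

\begin{proof}
If $c=\infty$, take $\Phi=\phi$. For small $r$ all vector potentials vanish on its support.

If $c<\infty$, then $\lambda\to0$, so $\alpha\to0$ by \eqref{lambda}. Take $\Phi=\phi F$, which tends to $\phi$ by \eqref{f-bounds}. Then
\[
D_j\Phi=-\im F\nabla_j\phi+\phi F\sum_{k\ne j}\Big(-\im\frac{\nabla f}f+\alpha\ba\Big)(\bx_j-\bx_k).
\]
On expanding the square, all cross terms integrate to $O(\alpha)$ by \eqref{L1}. The diagonal term with index $k$ is at most $\int|\phi|^2v(\bx_j-\bx_k)\dd\mu$. Since $v$ is supported in $|x|\le2r$, \eqref{v-int} bounds this by $\frac c2\int\delta(x_j-x_k)|\phi|^2+o(1)$. Summing over $j\ne k$ gives the claim.
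\end{proof}

\subsection{Energy lower bound}

We first convert the magnetic energy of a close pair into a soft potential, in the manner of Dyson's lemma \cite{Dyson,LieYng}. The use of relative coordinates and even angular momenta comes from \cite{LunSol}; see also \cite{LarLun,RouYan-b}.

For $0<b\le r$, let $U_b$ be the uniform probability density on the annulus $b/2<|\bz|<b$. Let $\cN_j$ be the set of configurations in which some other particle is at distance less than $b$ from $\bx_j$. Let $\iota_{jk}$ be the indicator function of the conditions
\[
\dist(x_k,\partial I)\ge3r,\qquad|\bx_l-\bx_k|\ge4b\ \text{ for all }l\ne j,k .
\]
Note that $\iota_{jk}$ does not depend on $\bx_j$.

\begin{lemma}[Magnetic Dyson lemma]\label{lem-dyson}
In any box, for every $n$ and every admissible $\Phi$,
\[
\sum_j\int_{\cN_j}|D_j\Phi|^2\dd\mu\ge2\pi\lambda\Big(\frac b2\Big)\Big(1-\frac{b^2}{r^2}\Big)\Big(\frac{\inf w}{\sup w}\Big)^2\sum_{j\ne k}\int\iota_{jk}\,U_b(\bx_j-\bx_k)|\Phi|^2\dd\mu .
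\]
\end{lemma}

\begin{proof}
We may assume $R<b/2$, since otherwise $\lambda(b/2)=0$. For a pair $j,k$ put $\mathbf X=(X,Y)=(\bx_j+\bx_k)/2$ and $\bz=\bx_j-\bx_k$. Let $\Gamma_{jk}=\Gamma_{kj}$ be the set where
\[
|\bz|<b,\qquad\dist(X,\partial I)\ge5r/2,\qquad|\bx_l-\mathbf X|\ge3b\ \text{ for all }l\ne j,k .
\]
For fixed $j$, the sets $\Gamma_{jk}$ are disjoint subsets of $\cN_j$. The left side is therefore at least
\[
\sum_{j<k}\int_{\Gamma_{jk}}\big(|D_j\Phi|^2+|D_k\Phi|^2\big)\dd\mu .
\]

Fix $\mathbf X$ and the $\bx_l$ as in $\Gamma_{jk}$. On the disc of center $\mathbf X$ and radius $b/2$, the field $\ba_{\rm ext}$ vanishes and $\sum_l\ba(\cdot-\bx_l)$ is curl-free, hence equal to some $\nabla S$. The function
\[
\psi(\bz)=e^{\im\alpha(S(\bx_j)+S(\bx_k)-\Theta(\bz))}\,\Phi
\]
is even in $\bz$, and
\[
|D_j\Phi|^2+|D_k\Phi|^2\ge\tfrac12|(D_j-D_k)\Phi|^2=2\,|(-\im\nabla_\bz+\alpha\bA^R(\bz))\psi|^2 .
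\]
Only even angular momenta $2q$ occur in $\psi$, and $|2q+\alpha|\ge\alpha$. Let $\psi_t\in L^2(\mathbb S^1)$ be the restriction of $\psi$ to $|\bz|=t$, as a function of the angle. For $b/2<s<b$, \eqref{riccati} gives
\begin{align*}
\int_{|\bz|<b}|(-\im\nabla+\alpha\bA^R)\psi|^2&\ge\int_R^s\Big(t\|\partial_t\psi_t\|_{L^2(\mathbb S^1)}^2+\frac{\alpha^2}t\|\psi_t\|_{L^2(\mathbb S^1)}^2\Big)\dd t\\
&\ge\int_R^s\partial_t\Big(\lambda(t)\|\psi_t\|_{L^2(\mathbb S^1)}^2\Big)\dd t=\lambda(s)\|\psi_s\|_{L^2(\mathbb S^1)}^2 .
\end{align*}
There is no boundary term at $t=R$, because either $\lambda(R)=0$ or $R=0$ and $\psi$ vanishes near the origin. Averaging over $s$ with weight $2\pi sU_b$ gives the lower bound $2\pi\lambda(b/2)\int U_b|\psi|^2$.

The density of $\mu$ contains the factor
\[
w(x_j)w(x_k)m(y_j)m(y_k)=w(x_j)w(x_k)\,m(Y)^2e^{-(y_j-y_k)^2/(2r^2)} .
\]
Its variation over $|\bz|<b$ accounts for the two remaining prefactors. Finally, $2\cdot\mathbf 1_{\Gamma_{jk}}\ge\iota_{jk}+\iota_{kj}$ when $|\bz|<b$.
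\end{proof}

\begin{lemma}[Energy lower bound, fixed $n$]\label{lem-low-fixed}
Fix $n$ and an interval $I$, either bounded or equal to $\R$. Let $w=1$, and let $r\to0$, $\Lambda\to\infty$, $g\to c\in[0,\infty]$, with arbitrary fields $\ba_{\rm ext}$. Let $\Phi$ be admissible functions for which $\|\Phi\|$, $\|x_1\Phi\|$ and $\cT(\Phi)$ are bounded. Then there is a symmetric $\phi\in H^1(I^n)$ such that, along a subsequence,
\[
\|\Phi-\phi\|\to0\qquad\text{and}\qquad\cT_c(\phi)\le\liminf\cT(\Phi).
\]
\end{lemma}

\begin{proof}
Let $\sigma=|\Phi|$. By \eqref{gap}, $\|\sigma-P\sigma\|\le Cr$ and $P\sigma$ is bounded in $H^1(I^n)$. Along a subsequence, $P\sigma$ converges in $L^2(I^n)$ to some $\sigma_\infty$.

Let $\mathcal O\subset I^n$ be the set where the $x_j$ are distinct, and let $\mathcal O'\Subset\mathcal O$ be open. For small $r$ we have $D_j=-\im\nabla_j$ on $\mathcal O'\times\R^n$, and this set meets no $\cN_j$, whatever $b\le r$. There $\Phi-P\Phi$ tends to zero in $L^2$, and $P\Phi$ is bounded in $H^1$. A diagonal argument gives $P\Phi\to\phi$ in $L^2_{\rm loc}(\mathcal O)$, with
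\begin{equation}\label{kin-liminf}
\int_{\mathcal O}|\nabla\phi|^2\le\liminf\sum_j\int_{\cN_j^c}|D_j\Phi|^2\dd\mu .
\end{equation}
We have $|\phi|=\sigma_\infty$ and $\|\sigma-\sigma_\infty\|\to0$, so no mass is lost and $\|\Phi-\phi\|\to0$. Since $\phi$ is symmetric, its traces from the two sides of each hyperplane $x_j=x_k$ agree. Hence $\phi\in H^1(I^n)$.

Now fix $\delta\in(0,1)$ and take $b=\delta r$. By \eqref{lambda}, $2\pi\lambda(b/2)=(1+o(1))\frac g2\sqrt{2\pi}\,r$. Let $0\le\chi\le1$ be a continuous function of $(x_2,\dots,x_n)$, with compact support in the set where these are distinct points of $I$. For small $r$ we have $\iota_{12}\ge\chi$. We claim that
\begin{equation}\label{trace}
\liminf\sqrt{2\pi}\,r\int\chi\,U_b(\bx_1-\bx_2)\,\sigma^2\dd\mu\ge(1-\delta^2)\int\chi\,|\phi(x_2,x_2,x_3,\dots,x_n)|^2 .
\end{equation}
Since $r\|U_b\|_\infty\|\sigma-P\sigma\|^2\le Cr/\delta^2$, we may replace $\sigma$ by $P\sigma$. We then integrate out the $y$ variables with \eqref{mm}. The result is at least $1-\delta^2$ times an average over $|t|<b$ of $\int\chi\,(P\sigma)^2(x_2+t,x_2,\dots,x_n)$. These traces converge, uniformly in $|t|<b$, because $P\sigma$ is bounded in $H^1$ and converges in $L^2$. This proves \eqref{trace}.

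Insert \eqref{trace} in Lemma \ref{lem-dyson}, use the symmetry of $\Phi$, and add \eqref{kin-liminf}. Letting $\chi\uparrow1$ and $\delta\to0$ proves the lemma. If $c=\infty$, the same inequality forces the trace of $\phi$ on the hyperplanes to vanish.
\end{proof}

\subsection{Convergence of spectra and of time-dependent solutions}

\begin{proof}[Proof of Theorem \ref{thm-fixed}]
After the change of variables $y_j\mapsto ry_j$, the space $L^2(\mu)$ and the projection $P$ no longer depend on $r$. Let $\mathcal H$ be the operator of the form $\cQ$. By \eqref{gap}, $\mathcal H\ge N$. Lemma \ref{lem-low-fixed} extends by density to the form domain, and the functions $\phi$ of Lemma \ref{lem-up-fixed} are a form core for $H_c^{\rm LL}$.

Let $\psi\rightharpoonup\psi_\infty$ be a weakly convergent sequence. The function $\mathcal H^{-1}\psi$ has bounded energy and minimizes $\cQ(\Phi)-2\operatorname{Re}\langle\psi,\Phi\rangle$. By the two lemmas, it converges in norm to the unique minimizer of the limiting problem, which is $(H_c^{\rm LL})^{-1}P\psi_\infty$. The operator $(H_c^{\rm LL})^{-1}P$ is compact. So $(\mathcal H^{-1}-(H_c^{\rm LL})^{-1}P)\psi\to0$ for every weakly convergent sequence, and this is convergence in operator norm.

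The gauge factor tends strongly to $1$, because $\Theta(x,ry)\to0$ for $x\ne0$. It can be removed since the limit operator is compact. This proves the convergence of the resolvents, and that of the eigenvalues follows.

By the functional calculus, $\chi(H^{\rm 2D}-N/\varepsilon)-\mathcal U\chi(H_c^{\rm LL})\mathcal U^*\to0$ in norm, uniformly for $\chi$ in compact subsets of $C_0(\R)$. The choice $\chi(s)=e^{-\im ts}\chi_0(s)$, with $|t|\le T$ and a cut-off $\chi_0$, gives the last assertion for finite combinations of eigenfunctions. These are dense.
\end{proof}

\section{Dimensional reduction for a large number of particles}\label{sec-large}

\subsection{Rescaling}\label{sec-rescale}

Assume \eqref{hyp}. It is enough to argue along subsequences, so we suppose that $g/\sqrt N\to c\in[0,\infty]$. If $c<\infty$, then $\lambda^3\le\alpha\lambda^2=\alpha\varepsilon g^2/(8\pi)\to0$, and hence $\alpha\to0$. We define a length $L$, a constant $\kappa$ and a convex function $h$ as follows.

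\medskip
\noindent$\bullet$ \textbf{Strong coupling, $c>0$.} Put
\[
L=\sqrt N,\qquad\kappa=0,\qquad h(\nu)=\nu^3\eLL(c/\nu).
\]
Here $r\sqrt N\le C\alpha$, so $(rL)^3\le C\alpha\varepsilon N\to0$.

\medskip
\noindent$\bullet$ \textbf{Weak coupling, $c=0$.} Put $L=\max\{1,(gN)^{1/3},(\alpha N)^{1/2}\}$. Along a further subsequence, $L^{-4}\to\kappa$, $gN/L^3\to c_2$ and $\alpha N/L^2\to c_3$, and one of these three limits equals $1$. Put
\[
h(\nu)=\frac{c_2}2\nu^2+\frac{\pi^2c_3^2}3\nu^3 .
\]
Since $r^3gN=\sqrt{8\pi}\,\lambda\varepsilon N\to0$, we have
\begin{equation}\label{weak-scales}
rL\to0,\qquad L^2/N\to0,\qquad\lambda N\le rL^3 .
\end{equation}

In both cases, the substitution $\rho(x)=(N/L)\,\nu(x/L)$ gives
\begin{equation}\label{E1D-rescaled}
\frac{\mathcal E^{\rm 1D}(\rho)}{NL^2}=\int\Big(L^{-4}|\partial_x\sqrt\nu|^2+x^2\nu+h_N(\nu)\Big),\qquad h_N(\nu)=\frac{W(N\nu/L)}{NL}.
\end{equation}
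By the properties of $\eLL$, the convex functions $h_N$ converge to $h$ pointwise, hence locally uniformly. The limit functional on probability densities is
\[
\cG(\nu)=\int_\R\Big(\kappa|\partial_x\sqrt\nu|^2+x^2\nu+h(\nu)\Big),\qquad G=\inf\cG .
\]
We will show that $E^{\rm 2D}-N/\varepsilon$ and $E^{\rm 1D}$ both equal $NL^2(G+o(1))$.

At strong coupling we use the dilation $\bx\mapsto\sqrt N\bx$. It divides $\cT$ by $N$, leaves $\Lambda$ unchanged, and replaces $r$ by $r\sqrt N\to0$ and $g$ by $g/\sqrt N\to c$. After this dilation the lemmas of Section \ref{sec-fixed} apply. We write $E_{\rm Dir}(n,M)$ and $E_{\rm Neu}(n,M)$ for the Dirichlet and Neumann ground state energies of $\cT_c$ on $(0,M)^n$.

\subsection{Energy upper bound}

\begin{lemma}[Energy upper bound]\label{lem-up}
We have $E^{\rm 2D}-N/\varepsilon\le NL^2(G+o(1))$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-G}, it is enough to prove this with $\cG(\varphi^2)$ in place of $G$, where $\varphi\in C_c^\infty(\R)$ is real and normalized. Constants may depend on $\varphi$.

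\medskip
\noindent$\bullet$ \textbf{Strong coupling.} Fix $M$ and divide $\R$ into intervals $J_i$ of length $(M+1)/\sqrt N$. Choose integers $n_i\ge0$ with sum $N$ and $|n_i-N\int_{J_i/L}\varphi^2|<1$. They are at most $CM$, and at most $CN/M$ of them are nonzero.

In the initial part of $J_i$, of length $M/\sqrt N$, place $n_i$ particles in a dilated state from Lemma \ref{lem-up-fixed}. Since $n_i$ takes finitely many values, we can arrange that $\cT\le N(E_{\rm Dir}(n_i,M)+o(1))$ uniformly in $i$. The gaps between these intervals have length $1/\sqrt N>2r$. By \eqref{a-bounds}, the energy of the symmetrized product is therefore the sum of the energies. Thus
\[
\frac{E^{\rm 2D}-N/\varepsilon}{N^2}\le\int x^2\varphi^2+\frac1N\sum_iE_{\rm Dir}(n_i,M)+o(1).
\]
By Lemma \ref{lem-LL}, the second term tends to $\int h(\varphi^2)$ as $N\to\infty$ and then $M\to\infty$.

\medskip
\noindent$\bullet$ \textbf{Weak coupling.} Let $\varphi_L=L^{-1/2}\varphi(\cdot/L)$, $\varrho(\bx)=\varphi_L(x)^2m(y)$ and $\Phi=F\prod_j\varphi_L(x_j)$. We write $f_{jk}=f(\bx_j-\bx_k)$, and similarly for other functions. By \eqref{f-bounds} and \eqref{weak-scales},
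\[
\eta_N:=N\|\varrho\|_\infty\int(1-f^2)\le CN\lambda r/L\le C(rL)^2\to0 .
\]
We claim that, for $k\le3$, the $k$-particle marginal of the probability $|\Phi|^2\dd\mu/\|\Phi\|^2$ has density
\begin{equation}\label{marginals}
\varrho_k=(1+O(\eta_N))\,\varrho^{\otimes k}\prod_{i<j\le k}f_{ij}^2 .
\end{equation}
Let $Z_n=\int\varrho^{\otimes n}\prod_{i<j\le n}f_{ij}^2$. The inequality $\prod f^2\ge1-\sum(1-f^2)$ gives $(1-\eta_N)Z_{n-1}\le Z_n\le Z_{n-1}$ for $n\le N$. In particular, the one-particle marginal of the analogous $n$-particle probability is at most $\varrho/(1-\eta_N)$. The prefactor in \eqref{marginals} equals $Z_{N-k}/Z_N$ times the mean of $\prod_{j\le k<l}f_{jl}^2$ under the $(N-k)$-particle probability. That mean lies between $1-k\eta_N/(1-\eta_N)$ and $1$, which proves \eqref{marginals}.

Since $\Phi$ is real, \eqref{gsr} gives
\begin{multline*}
\frac{\cQ(\Phi)}{N\|\Phi\|^2}=\int\Big(x^2-\frac{\varphi_L''}{\varphi_L}\Big)\varrho_1+(N-1)\int\frac{v_{12}}{f_{12}^2}\varrho_2\\
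+(N-1)(N-2)\int\Big(\frac{\nabla f_{12}\cdot\nabla f_{13}}{f_{12}f_{13}}+\alpha^2\ba_{12}\cdot\ba_{13}\Big)\varrho_3 .
\end{multline*}
The first term is $L^2\int(\kappa|\varphi'|^2+x^2\varphi^2)+o(L^2)$. By \eqref{v-int} and the Cauchy--Schwarz inequality, the second is at most $(1+o(1))\frac{gN}{2L}\int\varphi^4$. By \eqref{L1} and \eqref{weak-scales}, the term with two gradients of $f$ is at most $C(\lambda N/L)^2=o(L^2)$.

For the last term, \eqref{a-bounds}, \eqref{f-bounds} and H\"older's inequality with exponents $3/2$ and $3$ give
\[
\sup_{\bx',\bx''}\int|\ba(\bx'-\bx)|\,\big(1-f^2(\bx''-\bx)\big)\varrho(\bx)\dd\bx\le C\lambda/L .
\]
With \eqref{L1} and \eqref{marginals}, it follows that replacing $\varrho_3$ by $\varrho^{\otimes3}$ costs at most $C(\alpha N/L)^2(\eta_N+\lambda)=o(L^2)$. We are left with at most $\alpha^2N^2\int|\ba*\varrho|^2\varrho$.

The second component of $\ba$ is odd in $x$, and $\Theta\to0$ as $x\to\pm\infty$. So $\int\ba(x,y)\dd x$ equals $(-\pi\operatorname{sgn}y,0)$ for $|y|>R$, and it is bounded by $\pi$ for $|y|\le R$. Therefore
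\[
(\ba*\varrho)(\bx)=\big(-\pi\varphi_L(x)^2\erf(y/r),\,0\big)+L^{-1}O\big(R/r+r/L\big).
\]
Since $\partial_y\erf(y/r)=2m(y)$, we have, as in \cite{Yang},
\begin{equation}\label{third}
\int\erf(y/r)^2m(y)\dd y=\frac13 .
\end{equation}
The last term is thus at most $\frac{\pi^2}3(\alpha N/L)^2\int\varphi^6+o(L^2)$. Adding the contributions gives $L^2(\cG(\varphi^2)+o(1))$.
\end{proof}

\subsection{Energy lower bound in a box}

The next proposition does not use \eqref{hyp}. Define the mean-field energy per particle
\[
\emf(\rho)=\frac g2\rho+\frac{\pi^2}3\alpha^2\rho^2 .
\]

\begin{prop}[Sharp local exclusion]\label{prop-box}
For every $\eta\in(0,1)$ there is $\tau>0$ with the following property. Consider $n$ particles in a box of length $\ell$, with $\int_Iw=\ell$. Suppose that $R/r$, $r/\ell$, $1/n$ and $\|w-1\|_\infty$ are at most $\tau$. Then, for every $\alpha\in(0,1]$ and every admissible $\Phi$ with $\|\Phi\|=1$,
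\[
\cT(\Phi)\ge(1-\eta)\,n\,\min\Big\{\emf\Big(\frac n\ell\Big),\ \frac\tau{\ell^2}\Big\}.
\]
\end{prop}

\begin{proof}
Put $\rho=n/\ell$, $\emf=\emf(\rho)$ and $T=\cT(\Phi)/n=\|D_1\Phi\|^2$. If the statement fails, there is a sequence of counterexamples with $\tau\to0$. Along it,
\begin{equation}\label{contra}
\ell^2T\to0,\qquad T\le(1-\eta)\emf .
\end{equation}
Fix a small $\delta>0$. The constants $C$ and those in $O(\delta)$ will not depend on $\delta$, while the terms $o(1)$ may. We apply Lemma \ref{lem-dyson} with a radius adapted to the number of particles,
\[
b=\delta\min\big\{r,\sqrt{r/\rho}\,\big\}.
\]
Split $T=T_{\rm in}+T_{\rm out}$ into the integrals over $\cN_1$ and over its complement. Write $\sigma=|\Phi|$ and $\langle Y\rangle=\int Y\sigma^2\dd\mu$.

\medskip
\noindent\textbf{Step 1: averaging bounded functions.}
Let $\Pi_j$ be the average over $\bx_j\in I\times\R$ for the probability measure $\mu/\ell$. By \eqref{gap} and the Poincar\'e inequality on $I$, $\|\sigma-\Pi_j\sigma\|^2\le C\ell^2T\to0$. For bounded $Y$ we have $\int(Y-\Pi_jY)(\Pi_j\sigma)^2\dd\mu=0$, and therefore
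\begin{equation}\label{avg}
\langle Y\rangle=\langle\Pi_jY\rangle+o(1)\|Y\|_\infty .
\end{equation}
A union of $n$ discs of radius $4b$ has $\mu/\ell$-measure at most $Cnb^2/(r\ell)\le C\delta^2$. Consequently
\begin{equation}\label{isolated}
\langle\mathbf 1_{\cN_1}\rangle\le C\delta^2+o(1),\qquad\Pi_k(1-\iota_{1k})\le C\delta^2+o(1).
\end{equation}

\medskip
\noindent\textbf{Step 2: averaging peaked functions.}
Let $0\le\chi\le1$ be a function on $I\times\R$, which may vary along the sequence. Let $K$ be either $U_b$ or $K_R=(\pi R^2)^{-1}\mathbf 1_{|\bz|<R}$. In the second case we assume
\begin{equation}\label{born}
R>0\qquad\text{and}\qquad\frac{rT}\rho\Big(1+\log_+\frac bR\Big)\to0 .
\end{equation}
We claim that
\begin{equation}\label{peaked}
Z:=\frac r\rho\,\chi(\bx_1)\sum_{k\ge2}\iota_{1k}K(\bx_1-\bx_k)\quad\text{satisfies}\quad
\langle Z\rangle=\frac r\ell\int_{I\times\R}\chi\,m\dd\mu+O(\delta)+o(1).
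\end{equation}

First we compute $\langle\Pi_1Z\rangle$. Since $\iota_{1k}$ does not depend on $\bx_1$,
\[
\Pi_1Z=\frac1n\sum_{k\ge2}\iota_{1k}\,\tilde\chi(\bx_k),\qquad\tilde\chi(\bx')=r\int\chi(\bx)K(\bx-\bx')\dd\mu(\bx)\in[0,C].
\]
Apply \eqref{avg} with $j=k$ to the $k$-th term, and use \eqref{isolated}. This gives $\langle\Pi_1Z\rangle=\ell^{-1}\int\tilde\chi\dd\mu+O(\delta^2)+o(1)$. The probability density $K$ is eventually supported in $|\bz|\le\delta r$, and $|m'|\le Cr^{-2}$. Hence, whenever $\dist(x,\partial I)\ge r$,
\[
r\int K(\bx-\bx')\dd\mu(\bx')=rm(y)+O(\delta)+o(1).
\]
So $\langle\Pi_1Z\rangle$ is given by the right side of \eqref{peaked}.

Since $\Pi_1Z\le C$, we have $\int Z(\Pi_1\sigma)^2\dd\mu=\langle\Pi_1Z\rangle+o(1)$. By the triangle inequality in $L^2(Z\dd\mu)$, it remains to prove
\begin{equation}\label{fluct}
\int Z\,(P_1\sigma-\Pi_1\sigma)^2\dd\mu\to0,\qquad\int Z\,(\sigma-P_1\sigma)^2\dd\mu\to0 .
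\end{equation}
For fixed $\bx_2,\dots,\bx_n$,
\[
\sup_{x_1}|P_1\sigma-\Pi_1\sigma|^2\le C\ell\int|\partial_{x_1}\sigma|^2\dd\mu(\bx_1),\qquad\int Z\dd\mu(\bx_1)\le C\ell .
\]
The first integral in \eqref{fluct} is therefore at most $C\ell^2T\to0$.

For the second, put $\psi=u_\varepsilon(y_1)(\sigma-P_1\sigma)$. Integrating with Lebesgue measure in $\bx_1$ and with $\mu$ in the other variables, \eqref{gap} and \eqref{gsr} give
\[
\int\psi^2\le Cr^2T,\qquad\int|\nabla_1\psi|^2\le CT .
\]
The points $\bx_k$ with $\iota_{1k}=1$ are at mutual distance at least $4b$. If $K=U_b$, or if $K=K_R$ with $R\ge b$, it follows that $\sum_k\iota_{1k}K(\bx_1-\bx_k)\le Cb^{-2}$. The second integral in \eqref{fluct} is then at most
\[
C\,\frac r\rho\,\frac{r^2}{b^2}\,T=C\delta^{-2}\max\{r/\rho,\,r^2\}\,T\le C\delta^{-2}\ell^2T\to0 .
\]
If $K=K_R$ with $R<b$, we use on each of the disjoint discs of radius $b$ around these points the inequality
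\[
\int K_R\,\psi^2\le\frac C{b^2}\int_{|\bz|<b}\psi^2+C\Big(1+\log\frac bR\Big)\int_{|\bz|<b}|\nabla\psi|^2 .
\]
To obtain it, note that $\psi(t)^2\le2\psi(s)^2+2|\log(s/t)|\int_0^b|\psi'(t')|^2t'\dd t'$ on each ray, and average $t$ over the small disc and $s$ over the large one. The additional term tends to zero by \eqref{born}. This proves \eqref{fluct}, and with it \eqref{peaked}.

\medskip
\noindent\textbf{Step 3: the two-body term.}
Apply Lemma \ref{lem-dyson}, and then \eqref{peaked} with $\chi=1$ and $K=U_b$. Since $r\int m^2=(2\pi)^{-1/2}$,
\begin{equation}\label{Tin0}
T_{\rm in}\ge(1-C\delta-o(1))\,\sqrt{2\pi}\,\lambda\Big(\frac b2\Big)\frac\rho r .
\end{equation}
If $R=0$, then $\lambda(b/2)=\lambda$. If $R>0$, \eqref{lambda} gives $\emf\ge\frac\rho r\frac\lambda\Lambda(\Lambda+\rho r)$, and hence
\[
\big(\lambda-\lambda(b/2)\big)\frac\rho r\le\frac{\log(2/\delta)+\log_+(\rho r)}{\Lambda+\rho r}\,\emf=o(\emf),
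\]
because $\Lambda\to\infty$. As $\sqrt{2\pi}\,\lambda/r=g/2$, we obtain in both cases
\begin{equation}\label{Tin}
T_{\rm in}\ge\frac g2\rho-(C\delta+o(1))\,\emf .
\end{equation}

\medskip
\noindent\textbf{Step 4: the three-body term.}
We claim that
\begin{equation}\label{Tout}
T_{\rm out}\ge\frac{\pi^2}3\alpha^2\rho^2-(C\delta+o(1))\,\emf .
\end{equation}
This is trivial when $\alpha^2\rho^2\le\delta\emf$, so we assume the opposite. Then \eqref{contra} gives $\sqrt T\le\alpha\rho/\sqrt\delta$ and $r\sqrt T\to0$, whence $rT/\rho=o(\alpha)$. By \eqref{Tin0}, $\lambda(b/2)=o(\alpha)$. This means that $R>0$ and $\alpha\log_+(b/2R)\to0$. Thus \eqref{born} holds.

Freeze $\bx_2,\dots,\bx_n$ and consider the current $\mathbf J=\operatorname{Re}(\overline\Phi D_1\Phi)$. Where $\dist(x_1,\partial I)>2r$, the first particle sees the magnetic field $B=2\pi\alpha\sum_{k\ge2}K_R(\bx_1-\bx_k)$. There the vorticity identity familiar from Ginzburg--Landau theory reads
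\begin{equation}\label{vorticity}
\curl\mathbf J=B\sigma^2+2\operatorname{Im}\big(\overline{D_{1,x}\Phi}\,D_{1,y}\Phi\big)\ge B\sigma^2-|D_1\Phi|^2 .
\end{equation}
Let $\vartheta:I\to[0,1]$ be smooth, zero within $\delta\ell/2$ of $\partial I$ and one at distance at least $\delta\ell$ from $\partial I$, with $|\vartheta'|\le C/(\delta\ell)$. Put
\[
\zeta(x,y)=\tfrac14\vartheta(x)\big(1-\erf(y/r)^2\big),\qquad\chi=\frac\zeta{r\,w\,m}.
\]
From $1-\erf(t)^2\le2e^{-t^2}$ we get $\zeta\le\frac{\sqrt\pi}2rm$, so eventually $0\le\chi\le1$. Moreover $\partial_y\zeta=-\vartheta\erf(y/r)\,m$ and $|\partial_x\zeta|\le Crm/(\delta\ell)$, so
\[
|\nabla\zeta|\le\big(|\erf(y/r)|+o(1)\big)\,w\,m .
\]

Multiply \eqref{vorticity} by $\zeta(\bx_1)$, integrate by parts in $\bx_1$, and integrate over the other variables. Use $|\mathbf J|\le\sigma|D_1\Phi|$. With $Z$ formed from this $\chi$ and $K=K_R$, we find
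\[
2\pi\alpha\rho\,\langle Z\rangle\le r\langle\chi B\rangle\le rT+\int\big(|\erf(y_1/r)|+o(1)\big)\,\sigma|D_1\Phi|\dd\mu .
\]
By \eqref{peaked} and \eqref{third},
\[
\langle Z\rangle=\frac1\ell\int\zeta m\dd x\dd y+O(\delta)+o(1)=\frac16+O(\delta)+o(1).
\]
On the right side we apply the Cauchy--Schwarz inequality separately on $\cN_1$ and on its complement. We have $\langle\erf(y_1/r)^2\rangle=\frac13+o(1)$ by \eqref{avg}, the probability of $\cN_1$ is bounded in \eqref{isolated}, and $rT=o(\sqrt T)$. Since $T$ and $\alpha^2\rho^2$ are at most $\emf$, the outcome is
\[
\frac\pi3\alpha\rho\le\sqrt{T_{\rm out}/3}+(C\delta+o(1))\sqrt{\emf}.
\]
This implies \eqref{Tout}.

\medskip
Adding \eqref{Tin} and \eqref{Tout} gives $T\ge(1-C\delta-o(1))\emf$. For small $\delta$ this contradicts \eqref{contra}.
\end{proof}

\subsection{Energy lower bound}

We return to the setting of Section \ref{sec-rescale}. Let $h^*(s)=\sup_{\nu\ge0}(s\nu-h(\nu))$. If $h\ne0$, then $h$ is superlinear and $h^*$ is continuous on $[0,\infty)$. In all cases $h^*(0)=0$. A \emph{test pair} $(\xi,p)$ consists of a real $\xi\in C_c^\infty(\R)$ and a nonnegative $p\in C_c(\R)$, with $\xi=0$ if $\kappa=0$ and $p=0$ if $h=0$. For a normalized $\Phi$, let $\nu_\Phi$ be the law of $x_1/L$ under $|\Phi|^2\dd\mu$.

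\begin{lemma}[Energy lower bound]\label{lem-low}
For every test pair, uniformly over normalized $\Phi$ in the form domain,
\begin{equation}\label{dual-bound}
\frac{\cQ(\Phi)}{NL^2}\ge\int\big(x^2-\kappa(\xi'+\xi^2)+p\big)\dd\nu_\Phi-\int h^*(p(x))\dd x-o(1).
\end{equation}
\end{lemma}

\begin{proof}
By density we may take $\Phi$ admissible. Put $\omega(x)=\exp\int_0^{x/L}\xi$ and $\Omega=\prod_j\omega(x_j)$, and write $\Phi=\Omega\tilde\Phi$. By \eqref{gsr},
\begin{equation}\label{after-gsr}
\cQ(\Phi)=NL^2\int\big(x^2-L^{-4}(\xi'+\xi^2)\big)\dd\nu_\Phi+\sum_j\int|D_j\tilde\Phi|^2\,\Omega^2\dd\mu .
\end{equation}
If $p=0$ we are done. Otherwise let $\bar p=\max p>0$.

Divide $\R$ into intervals $I$ of length $\ell\ll L$, and let $w$ be the multiple of $\omega^2$ with mean one on $I$. Then $\|w-1\|_\infty\to0$ uniformly in $I$. At weak coupling, \eqref{weak-scales} allows us to choose $\ell$ with
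\[
\max\{r,L/N\}\ll\ell\ll1/L .
\]
At strong coupling we have $w=1$, we take $\ell=M/\sqrt N$, and $o(1)$ refers to $N\to\infty$ followed by $M\to\infty$. We claim that every normalized admissible function of $n$ particles in such a box satisfies
\begin{equation}\label{grand}
\cT\ge L^2sn-NL\ell\,\big(h^*(s)+o(1)\big),
\end{equation}
uniformly in $n\ge0$, in $\ba_{\rm ext}$ and in $s\in[0,\bar p]$.

Assume \eqref{grand} for the moment. For each $I$, split the configuration space according to the set of particles with $x_j\in I$, and freeze the other particles. The terms of the last sum in \eqref{after-gsr} that belong to the particles in $I$ then form the energy of a box, in the sense of Definition \ref{def-box}. We apply \eqref{grand} with $s=p_I:=\sup_Ip(\cdot/L)$ to the $O(L/\ell)$ intervals with $p_I>0$, and we use $\cT\ge0$ for the others. The last sum in \eqref{after-gsr} is thus at least
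\[
NL^2\Big(\int p\dd\nu_\Phi-\frac\ell L\sum_Ih^*(p_I)-o(1)\Big).
\]
The Riemann sum converges to $\int h^*(p)$, which gives \eqref{dual-bound}. It remains to prove \eqref{grand}.

\medskip
\noindent$\bullet$ \textbf{Weak coupling.} Fix $\eta$ and take $\tau$ from Proposition \ref{prop-box}. If $n<1/\tau$, then $L^2sn=o(NL\ell)$ and there is nothing to prove. For $n\ge1/\tau$ the proposition applies. If the minimum in it is $\tau/\ell^2$, then $\cT\ge L^2\bar pn$, because $\ell L\to0$. Otherwise put $\nu=nL/(N\ell)$. For large $N$,
\[
\frac{\cT-L^2sn}{NL\ell}\ge(1-\eta)\Big(\frac{gN}{2L^3}\nu^2+\frac{\pi^2\alpha^2N^2}{3L^4}\nu^3\Big)-s\nu\ge(1-\eta)^2h(\nu)-s\nu\ge-h^*\Big(\frac s{(1-\eta)^2}\Big).
\]
Since $\eta$ is arbitrary, \eqref{grand} follows.

\medskip
\noindent$\bullet$ \textbf{Strong coupling.} After the dilation the box has length $M$, the coupling constant is eventually at least $c'=\min(c/2,1)$, and \eqref{grand} reads
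\begin{equation}\label{grand2}
\cT\ge sn-M\big(h^*(s)+o(1)\big).
\end{equation}
Take $\tau$ from Proposition \ref{prop-box} with $\eta=\frac12$. Put
\[
\ell_0=\sqrt{\tau/(4\bar p)},\qquad n_0=\max\{1/\tau,\ 8\bar p\ell_0/c'\},
\]
and let $M$ be a multiple of $\ell_0$. Cut the box into boxes of length $\ell_0$, freezing particles as above. By the proposition, a small box with $n'\ge n_0$ particles has energy at least $2\bar pn'$. So every small box has energy at least $2\bar p(n'-n_0)$, and
\[
\cT\ge2\bar p\,(n-n_0M/\ell_0).
\]
This proves \eqref{grand2} for $n\ge2n_0M/\ell_0$.

For the finitely many remaining values of $n$, Lemma \ref{lem-low-fixed} gives $\cT\ge E_{\rm Neu}(n,M)-o(1)$ as $N\to\infty$. The bound is uniform in $\ba_{\rm ext}$, since the lemma allows any sequence of such fields. By Lemma \ref{lem-LL}, as $M\to\infty$,
\[
E_{\rm Neu}(n,M)\ge M\big(h(n/M)-o(1)\big)\ge sn-M\big(h^*(s)+o(1)\big).\qedhere
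\]
\end{proof}

\subsection{Convergence of energies and densities}

\begin{proof}[Proof of Theorems \ref{thm-energy} and \ref{thm-density}]
Let $\Phi$ correspond to a ground state. By Lemma \ref{lem-up}, $\int x^2\dd\nu_\Phi$ is bounded, so the measures $\nu_\Phi$ are tight. Consider any subsequence along which they converge weakly to a probability measure $\nu$. Pass to the limit in \eqref{dual-bound} and take the supremum over test pairs. By Lemmas \ref{lem-G} and \ref{lem-up}, $\nu$ is a density and
\[
G\le\cG(\nu)\le\liminf\frac{E^{\rm 2D}-N/\varepsilon}{NL^2}\le\limsup\frac{E^{\rm 2D}-N/\varepsilon}{NL^2}\le G .
\]
Hence the rescaled energy tends to $G$, and $\nu_\Phi$ tends to the unique minimizer $\nu_*$ of $\cG$. In particular $G>0$.

The same argument applies to \eqref{E1D-rescaled}. Its upper bound follows by inserting $\nu=\varphi^2$. Its lower bound \eqref{dual-bound} follows from
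\[
\int|\partial_x\sqrt\nu|^2\ge-\int(\xi'+\xi^2)\nu,\qquad h_N(\nu)\ge p\nu-h_N^*(p).
\]
Here $h_N^*(0)=0$, and $h_N^*\to h^*$ locally uniformly when $h\ne0$, since the $h_N$ are convex and $h$ is superlinear. Thus $E^{\rm 1D}/(NL^2)\to G$, and the rescaled minimizers tend to $\nu_*$. This proves the first statement of Theorem \ref{thm-energy}.

For ideal anyons $\lambda=\alpha$, so \eqref{weak-scales} gives $c_3=0$ at weak coupling. Replacing $W(\rho)$ by $\rho^3\eLL(g/\rho)$ therefore leads to the same $h$ in both regimes. This proves the second statement.

Finally, \eqref{gap} gives $\big\||\Phi|-P_1|\Phi|\big\|\le CrL\to0$. As in \eqref{avg}, we may then replace the test function in Theorem \ref{thm-density} by its transverse average. The theorem follows because both longitudinal densities converge to $\nu_*$ after rescaling, and $\bar L/L\to\sqrt G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-exchange}]
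We have shown that $E=NL^2(G+o(1))$. In case (i), $L$ has a finite limit and we undo the scaling. In case (ii), $L=(gN)^{1/3}$, $c_2=1$ and $\kappa=c_3=0$. The minimizer is then $\big((3/4)^{2/3}-x^2\big)_+$, and $G=\frac35(3/4)^{2/3}$. Case (iii) is the strong coupling regime. For $c=\infty$ the minimizer is $\pi^{-1}(2-x^2)_+^{1/2}$, and $G=1$.
\end{proof}

\appendix

\section{The limit functional}

\begin{lemma}\label{lem-G}
Let $\kappa$, $h$ and $\cG$ be as in Section \ref{sec-rescale}.
\begin{enumerate}
\item[(i)] $G$ is the infimum of $\cG(\varphi^2)$ over real normalized $\varphi\in C_c^\infty(\R)$.
\item[(ii)] $\cG$ has at most one minimizer.
\item[(iii)] Let $\nu$ be a probability measure and $A<\infty$. Suppose that, for every test pair,
\[
\int\big(x^2-\kappa(\xi'+\xi^2)+p\big)\dd\nu-\int h^*(p)\le A .
\]
Then $\nu$ has a density and $\cG(\nu)\le A$.
\end{enumerate}
\end{lemma}

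\begin{proof}
(i) Truncate $\sqrt\nu$ in height and in space, then mollify and normalize.

(ii) The functional is convex. At weak coupling, either $h$ is strictly convex, or $h=0$, $\kappa=1$ and $\cG$ is the energy of the harmonic oscillator. At strong coupling, suppose that $\nu_1\ne\nu_2$ are minimizers. Then so is $\nu=(\nu_1+\nu_2)/2$, and $h$ is affine between $\nu_1(x)$ and $\nu_2(x)$ for almost every $x$. So, on a set of positive measure, $\nu$ takes its values in a compact subset of an open interval on which $h$ is affine. Moving a little mass towards the origin within this set lowers $\cG$, a contradiction.

(iii) The suprema over $\xi$ and over $p$ can be taken separately, and both are nonnegative. At least one of the following two cases occurs.

If $\kappa>0$, then $S=\sup_\xi\int(-\xi'-\xi^2)\dd\nu$ is finite. Scaling $\xi$ gives $|\int\xi'\dd\nu|\le2\sqrt S\,\|\xi\|_{L^2(\nu)}$. By the Riesz theorem, $\nu'=2q\nu$ in the sense of distributions, with $\int q^2\dd\nu\le S$. Hence $\nu\in W^{1,1}(\R)$ and $\int|\partial_x\sqrt\nu|^2\le S$.

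If $h\ne0$, approximation in $L^1(\nu+\mathrm dx)$ lets us use any bounded Borel $p\ge0$ with bounded support. Large multiples of indicators of Lebesgue-null sets show that $\nu$ has a density. Let $h'$ be the right derivative of $h$. The choice $p=h'(\nu)\mathbf 1_{\{|x|\le k,\ \nu\le k\}}$, with $k\to\infty$, shows that the supremum over $p$ is at least $\int h(\nu)$.
\end{proof}

\section{The Lieb--Liniger gas in a large box}

\begin{lemma}\label{lem-LL}
Let $c\in(0,\infty]$ and $h(\nu)=\nu^3\eLL(c/\nu)$. Let $E_\#$ be $E_{\rm Dir}$ or $E_{\rm Neu}$. For every $A>0$,
\[
\lim_{M\to\infty}\ \max_{n\le AM}\Big|\frac{E_\#(n,M)}M-h\Big(\frac nM\Big)\Big|=0 .
\]
\end{lemma}

\begin{proof}
It is enough to consider sequences with $n/M\to\nu$. If $\nu=0$, use the free-fermion bound $0\le E_\#(n,M)\le\pi^2n^3/M^2$. If $\nu>0$, dilate the box by the factor $s=n/(\nu M)\to1$. This multiplies the two nonnegative terms of \eqref{LLform} by $s^{-2}$ and $s^{-1}$. Hence $E_\#(n,M)=(1+o(1))E_\#(n,n/\nu)$, and the claim is the existence of the thermodynamic limit at density $\nu$.
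\end{proof}

\end{document}
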